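# Path queries with arithmetic at arbitrary depth and with binary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michaliszyn, Otop and Wieczorek proved that their graph query language OPRA has NL data complexity if all labels are unary. They proved PSPACE combined complexity if, in addition, the nesting depth is bounded. We remove both hypotheses. The full language is EXP^NP-complete in combined complexity, and P^NP-complete in data complexity with binary labels. We also locate the jump in complexity. If each subquery has at most one constraint or objective that sums large numbers along paths, evaluation is in PSPACE at arbitrary depth and in AC¹ in data complexity. Two such constraints already give full hardness.

## 1. Previous work and the new result

### What was known

Barceló, Libkin, Lin and Wood [1] proved NL data complexity and PSPACE combined complexity for extended conjunctive regular path queries with linear constraints on letter counts. OPRA [2, 3] adds integer weights, auxiliary definitions, nested subqueries, and minima and maxima over paths. The best result I know for it is the following.

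> **Theorem** (Michaliszyn, Otop, Wieczorek [3, §8]). Assume that all database labels are written in unary. Then OPRA evaluation is NL-complete in data complexity. For queries of bounded depth, it is PSPACE-complete in combined complexity.

For binary labels, [3] observes NP-hardness by a reduction from knapsack. It gives no upper bound for binary labels or for unbounded depth.

The closest related results are these.

- Shortest paths with one binary weight are in AC¹, by min-plus matrix squaring [4]. Shakiba, Sinclair-Banks and Zetzsche [5] prove AC¹ versus NP dichotomies for automata with a single binary counter.
- Kopczyński and To [6] give a small normal form for Parikh images of automata, without costs.
- Stratified limit-linear Datalog is P^NP-complete in data complexity [7]. GQL with path restrictors is P^NP[log]-complete in data complexity [8]. These results concern different languages.

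### What is new

A *row* of a subquery is its objective or the left-hand side of one of its linear inequalities. A row is *heavy* if the labels it sums may be large. The *width* of a query is the largest number of heavy rows in one subquery. Section 2 gives the syntactic definitions, one for data complexity and one for combined complexity. Large numbers used only in tests or as right-hand sides do not add to the width.

**Theorem 1.** With binary labels allowed and no bound on depth, OPRA evaluation has the following complexity.

| Queries | Data complexity | Combined complexity |
|---|---|---|
| width 0 | NL-complete | PSPACE-complete |
| width at most 1 | NL-hard, in AC¹ | PSPACE-complete |
| no minima or maxima over paths | $\mathrm{P}^{\mathrm{NP}}_{\parallel}$-complete | $\mathrm{EXP}^{\mathrm{NP}}_{\parallel}$-complete |
| all queries | $\mathrm{P}^{\mathrm{NP}}$-complete | $\mathrm{EXP}^{\mathrm{NP}}$-complete |

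The lower bounds in the last two lines hold at width 2. For combined complexity, they hold on one fixed database with two non-padding nodes and labels in $\{0,1\}$.

The subscript $\parallel$ means one round of non-adaptive oracle queries. Exponential-time machines may ask exponentially long queries. AC¹ is logspace-uniform. Hardness is under logspace reductions for NL, and under polynomial-time many-one reductions otherwise.

The theorem of [3] is a special case of the first line. The second line extends its PSPACE bound to queries that optimise numbers with exponentially many bits. Width 1 cannot be replaced by width 2 there unless PSPACE = EXP^NP.

The NL and PSPACE lower bounds come from [3], where they hold for queries with no rows. Everything else is proved below. The main tool is Lemma 2, a version of the normal form of [6] that preserves costs. Its size depends on neither the costs nor the right-hand sides.

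## 2. Definitions

### The language

A *database* has a finite node set $V$, containing a padding node $\square$, and *labellings* $\lambda:V^k\to\mathbb Z\cup\{\pm\infty\}$ with $k\ge0$. A *path* is a nonempty sequence of nodes. We put $p[i]=\square$ for positions outside $p$. A node variable may be used as a one-node path.

A *block* is a conjunction of constraints of three kinds. Its unselected variables are existentially quantified.

- A *path constraint* $x\to^\pi_E y$ says that $\pi$ goes from $x$ to $y$ and that $E$ is nonzero on consecutive nodes.
- A *regular constraint* $R(\pi_1,\dots,\pi_k)$ is a regular expression matched against positions $1,\dots,\max_j|\pi_j|$. Its letters are conjunctions of tests. A test compares constants or labellings applied to the previous, current and next nodes of the paths.
- An *arithmetical constraint* has the form $\sum_j c_j\Lambda_j\le\theta$. The $c_j$ are integers. The *threshold* $\theta$ is an integer or a parameterless labelling. Each *atom* $\Lambda_j$ has the form
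$$\lambda[\pi_1,\dots,\pi_k]=\sum_{i=1}^{\max_l|\pi_l|}\lambda(\pi_1[i],\dots,\pi_k[i]).$$

A *query* is a list of definitions $\lambda_i(\vec x):=t_i(\vec x)$ followed by a block. Each definition may use earlier ones. *Terms* are built from:

- constants, labelling values and node equality tests;
- the functions $+,-,\cdot,\le$, Min, Max, Sum and Count;
- aggregates $f(\{t(x):t'(x,\vec y)\})$ over the nodes $x$ with $t'(x,\vec y)=1$, where $f$ is Min, Max, Sum or Count;
- truth values $[Q(\vec y)]$ of subqueries;
- *path extrema* $\min_{\lambda,\pi}Q(\vec y,\pi)$ and $\max_{\lambda,\pi}Q(\vec y,\pi)$. These are the infimum and supremum of the *objective* $\lambda[\pi]$ over paths satisfying $Q$.

The *rows* of a block are the left-hand sides of its arithmetical constraints, together with its objective if it has one.

Where [3] leaves arithmetic on infinities unspecified, we put $0\cdot(\pm\infty)=0$ and $\infty+(-\infty)=\infty$. The lower bounds do not use infinities.

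A definition has no free variables other than its parameters. After renaming, we may therefore move all local definitions into the outer list. So we assume that every subquery is a block.

Throughout, $q\ge2$ is the size of the query, with constants in binary. The size of the database, together with the input nodes and paths, is $n\ge2$.

### Width

A subterm of $t$ is *numerical* if it is $t$ itself, or an argument of a numerical subterm whose operation is $+,-,\cdot$, Min, Max or Sum. For an aggregate, the argument is the value term and not the guard.

A definition $\lambda:=t$ *feeds on* $\mu$ if either

- $\mu(\vec y)$ is a numerical subterm of $t$, or
- $\mu$ occurs in a row or threshold of a path extremum that is a numerical subterm of $t$.

The definition is *amplifying* if some numerical subterm is a product or a path extremum.

Database labellings have *rank* 0. The rank of a defined labelling is the largest rank that it feeds on (0 if there is none), plus 1 if its definition is amplifying.

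- **Data complexity.** The schema declares each database labelling to be coded in unary or in binary. A labelling is *heavy* if it is a binary-coded database labelling or feeds on a heavy labelling.
- **Combined complexity.** Fix any constant $r\ge0$. A labelling is *heavy* if its rank exceeds $r$. All database labellings may be binary. Theorem 1 holds for every fixed $r$.

A row is *heavy* if one of its atoms uses a heavy labelling, and *light* otherwise. The *width* is the largest number of heavy rows in one block.

To recover the theorem of [3], note first that with unary labels every query has width 0 for data complexity. In a query of depth $s$ in the sense of [3], a reference chain in the outer list has at most $s+1$ definitions, and subqueries have depth $s-1$. Hence all ranks are at most $r(s)$, where $r(0)=0$ and $r(s)=(s+1)(1+r(s-1))$. Such a query has width 0 for $r=r(s)$.

## 3. A normal form for cheapest walks

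Consider a directed multigraph with $N$ vertices and distinguished vertices $s,t$. Each edge $e$ has an integer *effect* $a(e)\in[-W,W]^d$, where $d,W\ge1$. It also has an arbitrary integer *cost* $c(e)$. Effects and costs add along walks. Put
$$\Delta=(dNW)^d,\qquad L=N^2+N\Delta(2NW+1)^d .$$

A *template* consists of the following data. All vectors are integral, the $u_i$ are vertices, and $I,J$ are disjoint, possibly empty, index sets.

- A vector $v\in[-LW,LW]^d$.
- Pairs $(u_i,p_i)_{i\in I}$, where the $p_i\in[-NW,NW]^d$ are linearly independent.
- Pairs $(u_j,p_j)_{j\in J}$, where $|J|\le d+1$, $p_j\in[-LW,LW]^d$ and $\sum_{j\in J}p_j=0$.

Let $\gamma_0$ be the least cost of an $s$–$t$ walk that has length at most $L$, has effect $v$, and visits every $u_i$ with $i\in I\cup J$. For $i\in I\cup J$, let $\gamma_i$ be the least cost of a closed walk at $u_i$ with length at most $L$ and effect $p_i$.

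The template *certifies* $(b,K)\in\mathbb Z^d\times\mathbb Z$ if all these walks exist and some $x\in\mathbb N^I$ satisfies
$$b=v+\sum_{i\in I}x_ip_i \tag{1}$$
and
$$\gamma_0+\sum_{i\in I}x_i\gamma_i\le K\qquad\text{or}\qquad\sum_{j\in J}\gamma_j<0. \tag{2}$$

**Lemma 2.** There is an $s$–$t$ walk with effect $b$ and cost at most $K$ if and only if some template certifies $(b,K)$.

*Proof.* Suppose that a template certifies $(b,K)$. Take the walk defining $\gamma_0$, and insert $x_i$ copies of the closed walk defining $\gamma_i$ for each $i\in I$. The result has effect $b$. Under the first alternative of (2), its cost is at most $K$. Under the second, inserting one copy of each closed walk indexed by $J$ preserves the effect and lowers the cost. Repeat this until the cost is at most $K$.

Conversely, let $w$ be an $s$–$t$ walk with effect $b$ and cost at most $K$.

*Step 1: remove cycles, as in [6].* Cut $w$ at the first visit to each vertex, obtaining at most $N$ pieces. Delete simple cycles from each piece until it is a simple path. The remaining $s$–$t$ walk $w_0$ has length at most $N^2$ and visits every vertex of $w$.

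Let $P\subseteq[-NW,NW]^d$ be the set of effects of the deleted cycles. For $p\in P$, let $C_p$ be a cheapest deleted cycle with effect $p$, and let $x_p$ count the deleted cycles with effect $p$. For $y\in\mathbb Z^P$ put $\varphi(y)=\sum_p y_p\,c(C_p)$. Then
$$a(w_0)+\sum_p x_pp=b,\qquad c(w_0)+\varphi(x)\le K. \tag{3}$$

*Step 2: short relations.* Call a nonzero $g\in\mathbb Z^P$ a *short relation* if $\sum_p g_pp=0$, its support has at most $d+1$ elements, and $\|g\|_\infty\le\Delta$.

Every linearly dependent subset of $P$ contains the support of a short relation. Indeed, a minimal dependent subset has $k+1$ elements and rank $k$, for some $k\le d$. Cramer's rule gives a dependency whose entries are signed $k\times k$ minors. These have absolute value at most $k!(NW)^k\le\Delta$.

We distinguish two cases.

- (A) Some short relation $g^*\ge0$ has $\varphi(g^*)<0$. Put $\psi=0$.
- (B) There is no such relation. Put $\psi=\varphi$.

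In both cases, no nonnegative short relation has negative $\psi$-value.

*Step 3: exchange.* Let $I(x)=\{p:x_p\ge\Delta\}$. If $I(x)$ is linearly dependent, choose a short relation $g$ supported in it. We can choose its sign so that $\psi(g)\le0$ and $g$ has a negative entry. If $\psi(g)=0$, this is immediate. Otherwise choose the sign with $\psi(g)<0$, and Step 2 gives a negative entry.

Add $g$ to $x$ repeatedly, stopping as soon as a coordinate in the support of $g$ falls below $\Delta$. All coordinates stay nonnegative, because $\|g\|_\infty\le\Delta$. The sum $\sum_p x_pp$ is unchanged, $\psi(x)$ does not increase, and $I(x)$ strictly shrinks.

After finitely many such exchanges, $I=I(x)$ is linearly independent. The equation in (3) still holds. In case (B), so does the inequality.

*Step 4: build the template.* For each $p\notin I$, insert $x_p$ copies of $C_p$ into $w_0$. The resulting walk has length at most $L$ and visits every vertex of $w$. Let $v$ be its effect. Pair each $p\in I$ with a vertex of $C_p$. Then (1) holds.

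In case (B), take $J=\emptyset$. Then $\gamma_0+\sum_{p\in I}x_p\gamma_p\le c(w_0)+\varphi(x)\le K$.

In case (A), let $J$ be a copy of the support of $g^*$. For each $p$ in this support, pair the vector $g^*_pp$ with a vertex of $C_p$. Traversing $C_p$ exactly $g^*_p$ times takes at most $N\Delta\le L$ steps. Hence $\sum_{j\in J}\gamma_j\le\varphi(g^*)<0$. ∎

Step 3 is an exchange argument of the kind used for proximity theorems in integer programming [9].

A *walk problem* consists of a multigraph with $N$ vertices, vertices $s,t$, integer edge weights $\omega_0,\dots,\omega_k$, and integer thresholds $b_1,\dots,b_k$. All numbers are binary. Its value is
$$\mathrm{opt}=\inf\{\omega_0(w): w\text{ is an }s\text{–}t\text{ walk with }\omega_i(w)\le b_i\text{ for }1\le i\le k\}.$$

We use the fact that iterated addition, multiplication, comparison and division with remainder of binary integers are computable in logarithmic space [10].

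**Lemma 3.** Consider a walk problem of size $\ell$, and let $W\ge1$.

(a) Suppose that all but at most one of $\omega_0,\dots,\omega_k$ are bounded in absolute value by $W$. The thresholds are arbitrary. Then opt is computable in three successive stages:

1. a deterministic transducer;
2. an all-pairs distance computation in an acyclic graph with binary weights;
3. another deterministic transducer.

Both transducers use space $O(\log\ell)+\mathrm{poly}(k)\log(2NW)$. If there is no exceptional weight function, the second stage is just reachability.

(b) If all weights and thresholds are bounded in absolute value by $W$, then opt is infinite or $|\mathrm{opt}|\le(2NW)^{\mathrm{poly}(k)}$.

*Proof.* Take the exceptional weight function as the cost $c$. If there is none, take $c=0$ with threshold 0. The other weight functions form the effect. If necessary, add a zero coordinate with threshold 0, so that $1\le d\le k+1$.

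Give $\omega_0$ a variable threshold $z$. At $t$, add one zero-cost loop for each unit vector in $\mathbb Z^d$. These loops turn the inequalities on the effect into equations. Thus opt is the infimum of the integers $z$ for which some $s$–$t$ walk has effect $b(z)$ and cost at most $K(z)$. Exactly one coordinate of $(b(z),K(z))$ is $z$, and the others are constants.

By Lemma 2,
$$\mathrm{opt}=\min_\tau\ \inf\{z:\tau\text{ certifies }(b(z),K(z))\}. \tag{4}$$
A template has $\mathrm{poly}(k)\log(2NW)$ bits, so the templates can be enumerated within the space bound.

*Computing the $\gamma$'s.* For each set $A$ of at most $2d+1$ vertices, form the product graph whose states record:

- a vertex;
- a step count in $[0,L]$;
- an accumulated effect in $[-LW,LW]^d$;
- the subset of $A$ visited so far.

Its edges inherit their costs. The disjoint union of these graphs is acyclic and has $(2NW)^{\mathrm{poly}(k)}$ vertices. The first transducer outputs it, along with a copy of the input. Each $\gamma$ is a minimum of at most $L+1$ distances in this graph. If $c=0$, reachability determines all the distances.

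*Solving for $z$.* Fix a template whose $\gamma$'s all exist. Choose $|I|$ coordinates on which the vectors $(p_i)_{i\in I}$ form a nonsingular matrix. Let $\delta\le\Delta$ be the absolute value of its determinant, with $\delta=1$ if $I=\emptyset$. On these coordinates, (1) has the unique solution
$$x=(\alpha+z\beta)/\delta,$$
where the integer vectors $\alpha,\beta$ are given by Cramer's rule.

Enumerate $z_0\in\{0,\dots,\delta-1\}$ and write $z=z_0+\delta y$. Then
$$x=(\alpha+z_0\beta)/\delta+y\beta .$$
So the integrality of $x$ depends only on $z_0$.

The remaining conditions are $x\ge0$, all $d$ equations of (1), and the first inequality of (2). The last condition is omitted if $\sum_{j\in J}\gamma_j<0$. Together these are $O(d)$ linear inequalities in the single integer $y$. Their solutions form an interval, possibly empty or unbounded, whose finite endpoints are rounded quotients of coefficients. This evaluates (4).

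All determinants and cofactors involve only the small vectors $p_i$. The Leibniz formula computes them in space $\mathrm{poly}(k)\log(2NW)$. Costs and thresholds pass through a constant number of layers of the logspace operations listed above. This proves (a).

In (b) we have $c=0$, and every coefficient of the one-variable systems is bounded by $(2NW)^{\mathrm{poly}(k)}$. A bound of the same form follows for every finite infimum in (4). ∎

## 4. Upper bounds

### 4.1 From blocks to walks

The next lemma is the standard product construction of [1, 3], with infinite labels treated explicitly.

**Lemma 4.** Given values for its parameters and tables of its labellings, the truth value or path extremum of a block reduces to one walk problem with $n^{O(q)}$ vertices and $k\le q$.

Each row gives one weight function. If the finite labels used in a row are bounded in absolute value by $M\ge1$, its weights are bounded by $q2^qM$. For tables of size $\ell$, the reduction uses space $\mathrm{poly}(q)\log n+O(\log\ell)$.

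*Proof.* Read all paths in parallel, one position at a time. Apart from $s$ and $t$, a vertex records:

- values of all node variables, which never change;
- the previous, current and next node of each path, with a symbol $\bot$ (read as $\square$) for positions outside the path;
- a state of a nondeterministic automaton for each regular constraint;
- the current position, capped at $n+1$, to enforce agreement with any input paths;
- two flags per atom, recording whether $+\infty$ or $-\infty$ has occurred in its sum.

There are $n^{O(q)}$ such vertices. Zero-weight edges lead from $s$ to all consistent descriptions of position 1.

A reading edge checks the path constraints at the current position and shifts the windows. A path that has ended never restarts. An automaton moves, and an atom receives a summand, exactly when at least one of its paths is still running. For each row, the edge weight is the corresponding linear combination of the finite summands. Infinite summands set the flags.

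A vertex is *terminal* if all paths have ended and all automata accept. It has no outgoing reading edges. Walks from $s$ to terminal vertices represent exactly the instantiations that satisfy the path and regular constraints. Their weights equal the row values whenever those are finite.

Let $\omega_0$ be the weight of the objective, negated for a maximum. For a truth value put $\omega_0=0$; the block then holds if and only if $\mathrm{opt}<\infty$.

At a terminal vertex, the flags determine which rows are infinite, and with which sign. They therefore decide every constraint that has an infinite side. If such a constraint is false, or the quantity being minimised is $+\infty$, add no further edges. Otherwise add:

- a zero-weight edge to $t$;
- for each constraint with an infinite side, a loop of weight $-1$ in that row and 0 elsewhere;
- the same kind of loop for $\omega_0$, if the quantity being minimised is $-\infty$.

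Finally, replace infinite thresholds by 0. The loops make the constraints that are already true vacuous, and they produce the value $-\infty$ where required. Every edge and weight is computable from the tables in the stated space. ∎

### 4.2 Sizes of values

**Lemma 5.**

(a) Every finite value of every subterm has at most $2^{\mathrm{poly}(q)}n$ bits.

(b) Let $\lambda$ have rank $r$. Suppose that the finite values of the database labellings reachable from $\lambda$ by "feeds on" have at most $B$ bits. Then the finite values of $\lambda$ have at most $q^{O(r+1)}(B+\log n)$ bits.

*Proof.* Suppose that the labellings on which a definition feeds have values of at most $B'$ bits. Constants have at most $q$ bits. Tests, truth values and counts have $O(\log(n+q))$ bits. A sum adds $O(\log(n+q))$ bits to its longest argument, and a product adds the lengths of its arguments. By Lemmas 4 and 3(b), a finite path extremum has $\mathrm{poly}(q)(B'+\log n)$ bits.

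A term is a tree of size at most $q$. So, for an absolute constant $C$, the defined labelling has at most

- $B'+q^C\log n$ bits if the definition is not amplifying;
- $q^C(B'+\log n)$ bits in all cases.

By induction, if the $j$-th definition has rank $r$, its values have at most $q^{Cr}(B+jq^C\log n)$ bits. This proves (b).

For (a), apply the second estimate to every subterm, with $B'$ bounding all earlier labellings. Initially $B'\le n$, and there are at most $q$ definitions. ∎

### 4.3 Evaluation

Compute bottom-up the table of each subterm, over all values of its free node variables. Then evaluate the outer block. There are $O(q)$ steps. By Lemma 5(a), the tables have total size $n^{\mathrm{poly}(q)}$. A step that does not evaluate a block uses only lookup and logspace arithmetic.

**Width at most 1.** Let $W\ge1$ bound the edge weights that arise from light rows. The least such bound can be computed from the tables at each step.

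By Lemmas 4 and 3(a), evaluation is a composition of $O(q)$ stages. Each stage is either a transducer using space $S=\mathrm{poly}(q)\log(nW)$, or an all-pairs distance computation in an acyclic graph. All intermediate strings have length $2^{O(S)}$.

Distances are obtained by logarithmically many min-plus matrix squarings. Each squaring is in uniform AC⁰, since binary addition and the minimum of a list are. A distance stage is therefore in uniform AC¹, and can be performed in space $O(S^2)$.

Compose the stages by recomputing each intermediate bit when it is needed. The total space is
$$O(qS^2)=\mathrm{poly}(q)\log^2(nW).$$

For combined complexity, Lemma 5(b), with fixed $r$ and $B\le n$, gives $\log W\le\mathrm{poly}(q)\,n$. So evaluation is in PSPACE.

For data complexity, $q$ is constant and light labellings reach only unary-coded database labellings. Lemma 5(b) gives $W\le n^{O(1)}$. There are then constantly many stages, each in logspace or in AC¹. So evaluation is in AC¹.

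**Width 0.** Now every distance stage is a reachability computation. Since NL = coNL [11], a constant-length composition of logspace transducers and reachability computations can be evaluated in NL. This gives NL data complexity.

**All queries.** Reachability in integer vector addition systems with states is in NP, with binary numbers and the dimension part of the input [12]. In our terms, it is in NP to decide whether some $s$–$t$ walk has a prescribed weight vector. Adding unit loops at $t$ shows that "$\mathrm{opt}\le z$" is in NP for arbitrary walk problems.

Lemma 3(b), with $W$ the largest absolute value in the input, gives a bound $H$ of polynomial bit length on any finite $|\mathrm{opt}|$. Queries at $z=H$ and $z=-H-1$ detect the two infinite values. Binary search finds a finite value.

All tables can thus be computed in time $n^{\mathrm{poly}(q)}$ with an NP oracle. This gives $\mathrm{P}^{\mathrm{NP}}$ data complexity and $\mathrm{EXP}^{\mathrm{NP}}$ combined complexity.

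### 4.4 Queries without path extrema

Here no binary search is needed. Each table takes at most one round of parallel NP queries, so there are $O(q)$ rounds. We reduce them to one by the classical census method [13], in a form that also serves the lower bounds.

Let $M$ be a deterministic machine with an NP oracle. Clock it so that, whatever answers it receives, it uses at most $T$ steps and at most $k\le T$ rounds of queries. A computation under some sequence of answers is *sound* if every "yes" answer is correct.

The *key* of a computation is the integer whose binary digits, from the most significant, list $c_1,\dots,c_k$ and then the output bit. Here $c_i$ is the number of "yes" answers in round $i$, written with $\lceil\log_2(T+1)\rceil$ bits.

**Lemma 6.** $M$ accepts if and only if the largest key of a sound computation is odd. That a number is the key of a sound computation can be verified nondeterministically in time polynomial in $T$ and the input length.

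*Proof.* The true computation is sound. Compare any other sound computation with it, at the first round where their answers differ. Both ask the same queries in that round. The other computation answers "yes" to a proper subset of the true "yes" queries, so its key is smaller. The largest key therefore belongs to the true computation, and its last bit is the output.

To verify a key, guess the answers and a witness for each "yes", and simulate $M$. ∎

For our algorithm, $T=n^{\mathrm{poly}(q)}$ and $k=O(q)$. There are $T^{O(k)}=n^{\mathrm{poly}(q)}$ possible keys. Test them all in one round, padding the queries to length at least $T$. This gives the $\mathrm{P}^{\mathrm{NP}}_\parallel$ and $\mathrm{EXP}^{\mathrm{NP}}_\parallel$ upper bounds.

## 5. Lower bounds

One construction gives all four lower bounds. It combines Krentel's idea of maximising over oracle answers [14] with the usual encoding of clauses as digits of a sum.

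### 5.1 From machines to formulas

Let $M$ decide a language in one of the four classes, and let $\xi$ be its input. Its time bound $T\ge|\xi|$ is polynomial or exponential in $|\xi|$. Use Lemma 6 with $k=T$ for the adaptive classes and $k=1$ for the parallel classes. Let $h$ be the number of bits in a key, and let $\kappa^*$ be the largest key of a sound computation.

Apply the Cook–Levin tableau construction to the verifier of Lemma 6, leaving the key bits free. Add unused variables and repeat clauses as needed. We obtain a formula $\Phi$ with the following properties.

1. It has $X=2^m$ variables and $X$ clauses, numbered from 0, where $2\le X\le T^{O(1)}$. Each clause has at most three literals.
2. As $\sigma$ ranges over its satisfying assignments, $\mathrm{key}(\sigma)=\sum_{j<h}\sigma_j2^j$ ranges over exactly the keys of sound computations. In particular, $\Phi$ is satisfiable.
3. Let $\mathrm{occ}(i,j,b)$ be 1 if setting variable $j$ to $b$ makes a literal of clause $i$ true, and 0 otherwise. This function is computable from $\xi,i,j,b$ in time $\mathrm{poly}(|\xi|,m)$.
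4. For the parallel classes, $\kappa^*<X$.

Property 3 is the standard locality of the tableau construction, which underlies succinct satisfiability [15]. Property 4 is obtained by padding, since $2^h=O(T)$ when $k=1$.

### 5.2 From formulas to path sums

Let $U=\{0,\dots,X-1\}^2\times\{0,1\}^3$, with elements $u=(j,i,b,e,e')$. Define three predicates:

- $\mathrm{first}(u)$ holds if $(j,i)=(0,0)$;
- $\mathrm{last}(u)$ holds if $(j,i)=(X-1,X-1)$;
- $\mathrm{step}(u,\tilde u)$ holds if $(\tilde\jmath,\tilde\imath)$ is the lexicographic successor of $(j,i)$, and $\tilde b=b$ whenever $\tilde\jmath=j$.

A *sweep* is a sequence satisfying the regular constraint
$$\mathrm{Sweep}(\pi)=\langle \mathrm{first}(\pi)=1\wedge \mathrm{step}(\pi,\mathrm{Next}(\pi))=1\rangle\ \langle \mathrm{step}(\pi,\mathrm{Next}(\pi))=1\rangle^*\ \langle \mathrm{last}(\pi)=1\rangle .$$

A sweep visits each pair $(j,i)$ once. It chooses one truth value $\sigma_j=b$ for each variable $j$. At position $(0,i)$ it chooses a slack $s_i=e+e'\in\{0,1,2\}$ for clause $i$. Every combination of these choices is realised by some sweep.

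Put $\mathrm{cap}=2^X-1$ and
$$\mathrm{wt}(u)=2^X4^i\Big(\mathrm{occ}(i,j,b)+\mathbf 1_{j=0}\,(e+e'-3)\Big)+\mathbf 1_{i=0,\ j<h}\;b\,2^j. \tag{5}$$

**Lemma 7.** The largest weight of a sweep that does not exceed cap is $\kappa^*$.

*Proof.* Let $t_i\in\{0,1,2,3\}$ be the number of literals of clause $i$ that are true under $\sigma$. The weight of the sweep is
$$2^X\sum_{i<X}4^i(t_i+s_i-3)+\mathrm{key}(\sigma).$$
Since $h\le X$, we have $0\le\mathrm{key}(\sigma)<2^X$. So the weight lies in $[0,\mathrm{cap}]$ exactly when the sum over $i$ is zero.

Each digit $t_i+s_i-3$ lies in $[-3,2]$, so a nonzero digit is not divisible by 4. Considering the lowest nonzero digit shows that the sum is zero exactly when every digit is zero. Suitable slacks exist exactly when every $t_i\ge1$.

The sweep weights in $[0,\mathrm{cap}]$ are therefore exactly the keys of satisfying assignments. There is at least one such key. ∎

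### 5.3 Two queries

We write blocks as conjunctions. For the adaptive classes, use the query $Q_A$:
$$\begin{aligned}
\text{LET }\ &\mathrm{one}(x):=1,\\
&\mathrm{best}():=\max\nolimits_{\mathrm{one},\rho}\big(\exists\pi:\ \mathrm{Sweep}(\pi)\wedge \mathrm{wt}[\pi]\le \mathrm{cap}\wedge \mathrm{one}[\rho]-\mathrm{wt}[\pi]\le1\big),\\
&\mathrm{neg}():=0-\mathrm{best}()\\
\text{IN }\ &\exists\rho:\ 2\,\mathrm{one}[\rho]\le \mathrm{best}\ \wedge\ -2\,\mathrm{one}[\rho]\le \mathrm{neg}.
\end{aligned}$$
The atom $\mathrm{one}[\rho]$ is the length of $\rho$, which can be any positive integer. By Lemma 7, $\mathrm{best}=\kappa^*+1$. The outer block says that this number is even. So $Q_A$ holds if and only if $M$ accepts.

For the parallel classes, put $\mathrm{num}(u)=j$ and $\mathrm{odd}(u)=j\bmod 2$. Use the query $Q_B$, which has no path extrema:
$$\begin{aligned}
\text{LET }\ &\mathrm{ge}(y):=\big[\exists\pi:\ \mathrm{Sweep}(\pi)\wedge \mathrm{wt}[\pi]\le \mathrm{cap}\wedge \mathrm{num}[y]-\mathrm{wt}[\pi]\le0\big],\\
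&\mathrm{gt}(y):=\big[\exists\pi:\ \mathrm{Sweep}(\pi)\wedge \mathrm{wt}[\pi]\le \mathrm{cap}\wedge \mathrm{num}[y]-\mathrm{wt}[\pi]\le-1\big]\\
\text{IN }\ &\exists y:\ \langle \mathrm{odd}(y)=1\wedge \mathrm{ge}(y)=1\wedge \mathrm{gt}(y)=0\rangle .
\end{aligned}$$
By Lemma 7, $\mathrm{ge}(y)$ says that $\kappa^*\ge\mathrm{num}(y)$, and $\mathrm{gt}(y)$ says that $\kappa^*>\mathrm{num}(y)$. Since $\kappa^*<X$, the query holds if and only if $\kappa^*$ is odd, that is, if and only if $M$ accepts.

Every block in these queries has at most two inequalities. The only objective is $\mathrm{one}[\rho]$, which is light. Both queries therefore have width at most 2.

### 5.4 Data complexity

If $T$ is polynomial, so is $X$. Take $U\cup\{\square\}$ as the node set. Store first, last, step, wt, cap, num and odd in the database, with wt and cap in binary. Give every tuple containing $\square$ the value 0.

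All numbers have $O(X)$ bits, so the database is computable in polynomial time. The fixed query $Q_A$ is thus $\mathrm{P}^{\mathrm{NP}}$-hard, and the fixed query $Q_B$ is $\mathrm{P}^{\mathrm{NP}}_\parallel$-hard.

### 5.5 Combined complexity

If $T$ is exponential, then $m$ is polynomial in $|\xi|$. Use the fixed database with nodes $0,1,\square$ and the single labelling
$$\mathrm{bit}(1)=1,\qquad \mathrm{bit}(0)=\mathrm{bit}(\square)=0 .$$
Through bit, every $(2m+3)$-tuple of nodes denotes an element of $U$, and every element is denoted by some tuple.

In $Q_A$ and $Q_B$, replace $\pi$ by $2m+3$ path variables and $y$ by $2m+3$ node variables. Leave $\rho$ unchanged. A tuple of paths denotes a sequence over $U$ as long as its longest component. Both Sweep and the atom $\mathrm{wt}[\cdot]$ read exactly this sequence.

It remains to define the labellings of §5.4 inside the query, in polynomial size.

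*Boolean functions.* The functions first, last, step, odd, occ and the two indicators in (5) have NAND circuits constructible in polynomial time. For occ, this is property 3. Represent the circuit inputs by terms $\mathrm{bit}(x_l)$. For a gate $g$ with inputs $g',g''$, add the definition
$$g(\vec x):=1-g'(\vec x)\cdot g''(\vec x).$$

*Powers.* Define $P_0():=2$ and $P_{l+1}():=P_l()\cdot P_l()$ for $l<m$. Then $P_l=2^{2^l}$, and so $P_m=2^X$. If $x_0,\dots,x_{m-1}$ carry the bits of $j$, then
$$j=\sum_{l<m}2^l\,\mathrm{bit}(x_l),\qquad 2^j=\prod_{l<m}\big(1+\mathrm{bit}(x_l)\cdot(P_l-1)\big).$$
The same product gives $2^i$, and $4^i=2^i\cdot2^i$.

Hence num, cap and wt have definitions of polynomial total size, and the whole query is constructible in polynomial time. No blocks have been added, so the width is still at most 2. Also, $Q_B$ still has no path extrema. This proves $\mathrm{EXP}^{\mathrm{NP}}$-hardness and $\mathrm{EXP}^{\mathrm{NP}}_\parallel$-hardness, and completes the proof of Theorem 1. ∎

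## 6. Scope

**One entry is not a completeness result.** The data complexity at width 1 lies between NL and AC¹. This fragment expresses the shortest-path threshold problem with binary weights, for which AC¹ is the best upper bound I know; see [4, 5]. Conversely, distance computation with binary weights is the only stage of our algorithm that is not shown to be in NL.

**Additional functions.** Theorem 1 concerns the eight functions named in [3]. That paper also allows the optional addition of functions computable in space logarithmic in their argument values. If this means arbitrary $O(\log)$ space, the PSPACE bound can fail even with a single definition.

To see this, take a machine using space $2^{|\xi|}$ whose language is outside PSPACE. Add squaring, and add the function $f(\xi,y)$ that tests acceptance of $\xi$ within $\log_2 y$ cells. Squaring 2 a total of $|\xi|$ times inside one term produces $y=2^{2^{|\xi|}}$, and then $f(\xi,y)$ decides the language. Some restriction on the function set is therefore necessary.
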